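# The structure of reduced C\*-algebras of separated graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every countable finitely separated graph $(E,C)$ we determine, in terms of the graph, when $C^*_{\rm red}(E,C)$ is simple and when it is purely infinite simple. In every other simple case it has stable rank one and strict comparison. We also compute its ideal lattice, and we decide when it is nuclear and when it equals the full algebra. This extends Ara's dichotomy from one-relator graphs to all such graphs, settles the case he left open, and answers problems of Ara and Goodearl.

## 1. Introduction

A *finitely separated graph* $(E,C)$ is a directed graph $E=(E^0,E^1,s,r)$ together with a partition $C_v$ of $s^{-1}(v)$ into finite nonempty sets for each vertex $v$. We put $C=\bigsqcup_v C_v$ and write $X_e$ for the member of $C$ containing $e$. All graphs in this paper are countable.

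The full algebra $C^*(E,C)$ is the universal C\*-algebra generated by orthogonal projections $v\in E^0$ and elements $e\in E^1$ such that
$$s(e)e=e=er(e),\qquad e^*f=\delta_{e,f}r(e)\quad(e,f\in X\in C),\qquad v=\sum_{e\in X}ee^*\quad (X\in C_v).$$
Ara and Goodearl [AG] defined a reduced quotient
$$\lambda:C^*(E,C)\to A:=C^*_{\rm red}(E,C),$$
which we recall in Section 2. They posed the following problems.

- **7.1.** Compute the ideal lattices of the full and reduced algebras.
- **7.2.** When is $\lambda$ an isomorphism?
- **7.3.** If $A$ is simple and infinite, is it purely infinite?
- **7.4.** If $A$ is simple and finite, does it have stable rank one?

### Previous results

Extending work of Avitzour [Av] and McClanahan [Mc], Ara and Goodearl gave a sufficient condition for simplicity. They also obtained stable rank one for the graphs $E(n,n)$, $n>1$.

Ara [A] treated the graph of a single relation $\sum r_ia_i=\sum s_ia_i$, with $2\le M=\sum r_i\le N=\sum s_i$. He proved that $A$ is purely infinite simple if $M<N$ and some $r_is_i>0$, and that it has a faithful tracial state otherwise. In the latter case it is simple with a unique trace if $M+N\ge5$. He decided simplicity for all remaining relations except $a+b=a+c$, which he left open. He also proved pure infiniteness for the one-vertex graphs giving $\mathcal O_m*\mathcal O_n$.

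More recently, Robert [Ro] introduced selflessness, which implies a dichotomy between pure infiniteness and stable rank one. Building on Ozawa [Oz], the papers [GKPT] and [KP] prove selflessness for reduced amalgamated free products whose factors contain suitable unitaries. These sufficient conditions do not decide the above problems for a general graph. Simplicity criteria for related but different algebras are due to Dykema [Dy], Hartglass [Ha] and Lolk [Lo]. To my knowledge, Problems 7.1–7.4 have remained open in general.

### New results

**Theorem A.** *For any countable finitely separated graph, if $C^*_{\rm red}(E,C)$ is simple, then either it is purely infinite, or it has stable rank one and strict comparison. In particular, Problems 7.3 and 7.4 have positive answers.*

To say which case occurs we need some terminology. Call $(E,C)$ *normalized* if every one-element member of $C$ consists of a loop. Any $(E,C)$ becomes normalized when we contract a maximal forest of edges $e$ with $\{e\}\in C$. This replaces both C\*-algebras by full corners, compatibly with $\lambda$ (Lemma 3.2), so nothing is lost by assuming it.

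Let $(E,C)$ be normalized. A *descendant* of $v$ is the range of a path starting at $v$, possibly of length zero. A path is *maximal* if it is infinite or ends in a sink.

- A vertex $v$ is *split* if $|C_v|\ge2$.
- The *core* $K$ is the set of descendants of split vertices. A *core edge* is an edge with source in $K$. A *component* is a connected component of the undirected graph formed by $K$ and the core edges.
- A core edge is *pendant* if its range is a sink that receives no other core edge.
- A vertex $v$ is *critical* if $C_v=\{X,Y\}$ with $|X|=|Y|=2$, each of $X$ and $Y$ contains a pendant edge, and $v$ receives no core edge.
- A component is *dihedral* if it consists of a critical vertex, four pendant edges and their ranges.
- A component $L$ is *balanced* if there is $\mu:L\to(0,\infty)$ with $\mu(s(e))=|X_e|\,\mu(r(e))$ for every edge $e$ of $L$.

If there is no split vertex, then $A$ is the ordinary graph algebra $C^*(E)$ [AG, Theorem 3.8].

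**Theorem B.** *Let $(E,C)$ be normalized, with at least one split vertex. Then $A$ is simple if and only if the core is connected, every maximal path meets the core, and there is no critical vertex.*

*In that case, if the core is not balanced, then $A$ is purely infinite. If it is balanced, then $A$ has stable rank one, strict comparison and a unique trace.*

Here "unique trace" means a unique nonzero densely defined lower semicontinuous trace, up to scalars.

Both theorems follow from a description of all ideals. Let $H$ be obtained from $K$ by removing the critical vertices and the ranges of the pendant edges they emit. Let $I$, $I_L$ and $J_L$ be the ideals of $A$ generated by $K$, $L$ and $H\cap L$ respectively. Let $F^0$ be the set of vertices at which some maximal path avoiding $K$ starts. Let $F$ be the row-finite graph with vertices $F^0$ and edges $r^{-1}(F^0)$.

**Theorem C.** *Let $(E,C)$ be normalized.*

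1. *We have $I=\bigoplus_LI_L$ and $A/I\cong C^*(F)$.*
2. *If $L$ is dihedral, then $J_L=0$. Otherwise $J_L$ is simple, is essential in $I_L$, and has a selfless corner. It is then purely infinite if $L$ is not balanced, and has stable rank one, strict comparison and a unique trace if $L$ is balanced.*
3. *The quotient $I_L/J_L$ is the direct sum of the ideals generated by the critical vertices $v\in L$. The corner $v(I_L/J_L)v$ is $\mathbb C$, $\mathbb C^2$ or $C^*(\mathbb Z_2*\mathbb Z_2)$, according as $v$ emits $2$, $3$ or $4$ pendant edges.*
4. *The map $\mathcal N\mapsto(\mathcal N\cap I,(\mathcal N+I)/I)$ is an order isomorphism from the ideals of $A$ onto the following set of pairs $(\mathcal N_1,\mathcal N_2)$. Here $\mathcal N_1$ is any ideal of $I$, and $\mathcal N_2$ is any ideal of $C^*(F)$ contained in the ideal generated by*
$$\{z\in F^0:\text{every descendant of $z$ in $K$ belongs to }\mathcal N_1\}.$$

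The ideals of ordinary graph algebras are known [HS], so this solves the reduced half of Problem 7.1. We do not treat the ideals of the full algebra. The next theorem solves Problem 7.2.

**Theorem D.** *For normalized $(E,C)$, the following are equivalent: $\lambda$ is an isomorphism; $A$ is nuclear; every component of the core is dihedral.*

The main step is Proposition 4.3. Instead of looking for unitaries in the given free factors, we pass to the corner at the range of an edge leaving a split vertex. That corner always contains a suitable Haar unitary, built from two free projections. We then apply Ozawa's criterion for selflessness.

## 2. Conventions and quoted results

Paths are composed from left to right. Ideals are closed and two-sided, and $\langle S\rangle$ is the ideal generated by $S$. If $z$ is a descendant of $v$, then $z\in\langle v\rangle$.

For $X\in C$, let $E_X$ be the graph $(E^0,X)$. The algebra $A$ is the reduced free product of the algebras $C^*(E_X)$ amalgamated over $C_0(E^0)$. We use only the following properties, from [AG, Sections 2 and 3]. There is a faithful conditional expectation $\Phi:A\to C_0(E^0)$. The algebras $C^*(E_X)$ are free with respect to $\Phi$. For paths $\alpha,\beta$ in $E_X$,
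$$\Phi(\alpha\beta^*)=\delta_{\alpha,\beta}\,|X|^{-|\alpha|}s(\alpha).\tag{2.1}$$
Define a faithful state $\varphi_v$ on $vAv$ by $\Phi(x)=\varphi_v(x)v$.

The ideal $\langle v\rangle$ is Morita equivalent, hence stably isomorphic, to $vAv$. Stable isomorphism preserves ideal lattices, nuclearity, pure infiniteness, stable rank one, strict comparison and uniqueness of the trace.

Let $B\neq\mathbb C$ be a separable unital C\*-algebra with a faithful state $\varphi$. The pair $(B,\varphi)$ is *selfless* if the diagonal embedding of $B$ into some ultrapower extends to a state-preserving embedding of the reduced free product $(B,\varphi)*(B,\varphi)$. We quote five results.

**(Q1)** [Ro, Theorem 3.1]. If $(B,\varphi)$ is selfless, then $B$ is simple. If $\varphi$ is not tracial, then $B$ is purely infinite. If $\varphi$ is tracial, then $B$ has stable rank one, strict comparison and a unique tracial state.

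**(Q2)** [Oz, Theorem 13]; see also [KP, Theorem C]. Represent $B$ on $\mathcal H=L^2(B,\varphi)$. Suppose a bounded sequence $T_n\in\mathbb B(\mathcal H)$ satisfies $T_n+T_n^*\in B$, $T_n^*\to0$ strongly, and $\|T_n^*xT_n-\varphi(x)1\|\to0$ for all $x\in B$. Then $(B,\varphi)$ is selfless.

**(Q3)** [Oz, Theorem 1 and the discussion following it]. If $G\not\cong\mathbb Z_2*\mathbb Z_2$ is a free product of two nontrivial countable groups, then $C^*_r(G)$ is selfless with respect to its canonical trace.

**(Q4)** See [Dy, 2.7]. Let $p,q$ be free projections with $\varphi(p)=\varphi(q)=t\in(0,1/2]$. Then the distribution of $pqp$ in the corner of $p$, with respect to $t^{-1}\varphi$, has no atoms.

**(Q5)** [BPRS, Theorems 2.1 and 4.1], [Sz]. Let $F$ be row-finite. A gauge-equivariant homomorphism on $C^*(F)$ that kills no vertex is injective. A gauge-invariant ideal of $C^*(F)$ is generated by the vertices it contains. If $C^*(F)$ is simple, it is AF or purely infinite.

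## 3. Reduced words

For the moment $(E,C)$ need not be normalized. A loop $e$ with $X_e=\{e\}$ is a *unitary loop*. All other edges are *proper*.

For $X\in C_v$, define a unitary $u_X$ in the corner of $v$ as follows. If $X=\{e\}$ with $e$ a unitary loop, put $u_X=e$ and $G_X=\mathbb Z$. Otherwise put
$$u_X=\sum_{e\in X}\zeta_e\,ee^*,\qquad G_X=\mathbb Z/|X|\mathbb Z,$$
where $(\zeta_e)_{e\in X}$ enumerates the $|X|$-th roots of unity.

The *ports* at $v$ are the members of $C_v$ and the proper edges with range $v$. The *letters* are listed below, where $e$ is proper, $X\in C_v$ and $0\ne k\in G_X$.

| letter | from | to | left port | right port |
|---|---|---|---|---|
| $e$ | $s(e)$ | $r(e)$ | $X_e$ | $e$ |
| $e^*$ | $r(e)$ | $s(e)$ | $e$ | $X_e$ |
| $u_X^k$ | $v$ | $v$ | $X$ | $X$ |

The first two kinds are *edge letters*. A *word* is a composable sequence of letters, and vertices are the words of length zero. A word is *reduced* if the right port of each letter differs from the left port of the next. The adjoint of a reduced word is reduced.

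Put $c(e^*)=|X_e|^{-1}$ and $c=1$ on the other letters, and extend $c$ multiplicatively to words.

**Lemma 3.1.** *The reduced words span dense subalgebras of $C^*(E,C)$ and of $A$. For reduced words $x,y$,*
$$\Phi(x^*y)=\delta_{x,y}\,c(x)\,r(x).$$
*In particular, reduced words are nonzero in $A$, and $\Phi$ vanishes on those of positive length.*

*Proof.* We have $u_X^ku_X^l=u_X^{k+l}$. For proper $e,f\in X$ we also have
$$e^*f=\delta_{e,f}r(e),\qquad u_X^ke=\zeta_e^ke,\qquad ee^*=|X|^{-1}\Big(s(e)+\sum_{0\ne k\in G_X}\zeta_e^{-k}u_X^k\Big).\tag{3.1}$$
So, if letters $x_1,y_1$ have the same left port, then
$$x_1^*y_1=\delta_{x_1,y_1}c(x_1)r(x_1)+\sum_i t_iz_i,\tag{3.2}$$
where the $t_i$ are scalars. Each $z_i$ is a letter whose left port is the right port of $x_1$ and whose right port is that of $y_1$. This shortens any nonreduced word, which proves the first assertion.

Next, cut a reduced word of positive length into maximal blocks of letters coming from a single $X\in C$. Within a block, a letter $e^*$ or $u_X^k$ can be followed only by a starred edge. Each block therefore has one of three forms:

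- a nonzero power of a unitary loop;
- $\alpha\beta^*$, with distinct paths $\alpha,\beta$ in $E_X$;
- $\alpha u_X^k\beta^*$, with $|X|\ge2$ and paths $\alpha,\beta$ in $E_X$.

By (2.1) and $\sum_e\zeta_e^k=0$, each block lies in $\ker\Phi$. By freeness, so does the word.

This proves the formula when $x$ or $y$ has length zero. Now let $x=x_1x'$ and $y=y_1y'$ start at the same vertex. If $x_1,y_1$ have different left ports, then $x^*y$ is reduced. Otherwise apply (3.2). The words $x'^*z_iy'$ are reduced, so
$$\Phi(x^*y)=\delta_{x_1,y_1}c(x_1)\Phi(x'^*y').$$
Induction finishes the proof. ∎

We record three consequences.

First, the unitaries $u_X$, $X\in C_v$, generate a copy of the free product $G_v=*_{X\in C_v}G_X$, on which $\varphi_v$ is the canonical trace. Since $\varphi_v$ is faithful, they generate a subalgebra
$$B_v\cong C^*_r(G_v)$$
of $vAv$. It contains $ee^*$ whenever $s(e)=v$. We identify elements $g\in G_v$ with reduced words and write $|g|$ for the number of letters.

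Second, for $(t_e)\in\mathbb T^{E^1}$, the automorphism $e\mapsto t_ee$ of $C^*(E,C)$ fixes the vertices and multiplies reduced words by scalars. It therefore preserves $\Phi\lambda$ and descends to $A$. In particular, $A$ has a gauge action of $\mathbb T$.

Third, put $\Delta(x)=c(x)/c(x^*)$ for a word $x$. Thus $\Delta$ is multiplicative, with $\Delta(e)=|X_e|=\Delta(e^*)^{-1}$ and $\Delta(u_X^k)=1$. For reduced words $x,y$ from $v$ to $v$,
$$\varphi_v(yx)=\Delta(x)\,\varphi_v(xy).\tag{3.3}$$
Indeed, both sides vanish unless $y=x^*$, and then both equal $c(x)$.

**Lemma 3.2.** *Let $\mathcal T$ be a maximal forest in the undirected graph with vertices $E^0$ and edges $\{e:|X_e|=1\}$. Form $(E',C')$ by contracting each tree to a vertex and discarding the sets $\{e\}$, $e\in\mathcal T$. Then $(E',C')$ is normalized. Its full and reduced algebras are isomorphic to full corners of those of $(E,C)$, compatibly with the quotient maps $\lambda'$ and $\lambda$.*

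*Proof.* By maximality, every remaining singleton becomes a loop. Choose a root in each tree, including the one-vertex trees, and identify $E'^0$ with the set of roots. Let $\rho(v)$ be the root of the tree containing $v$, and let $t_v$ be the word along the geodesic from $\rho(v)$ to $v$. Then $t_vt_v^*=\rho(v)$ and $t_v^*t_v=v$. Hence the sum $p$ of the roots is a full multiplier projection.

The roots and the elements $\hat e=t_{s(e)}e\,t_{r(e)}^*$, $e\notin\mathcal T$, satisfy the relations of $(E',C')$. They define a homomorphism
$$\theta:C^*(E',C')\to pC^*(E,C)p.$$
It is onto, because $e=t_{s(e)}^*\hat e\,t_{r(e)}$ for all $e$, where $\hat e$ is a root when $e\in\mathcal T$.

It is also injective. Given a representation of $C^*(E',C')$ with vertex spaces $\mathcal H_{\rho}$, place a copy of $\mathcal H_{\rho(v)}$ at each $v\in E^0$. Let the edges of $\mathcal T$ act as identity maps and the others as given. Composing with $\theta$ recovers the original representation on the range of $p$.

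To compute $\theta$ on a reduced word, write out the powers of newly created unitary loops letter by letter. Then insert geodesics of $\mathcal T$ at the two ends and between consecutive letters. The result is reduced, since the ports of an edge of $\mathcal T$ are used only by that edge and its adjoint. Lemma 3.1 gives $\Phi\lambda\theta=\Phi'\lambda'$. Both expectations are faithful, so $\ker(\lambda\theta)=\ker\lambda'$. ∎

**From now on $(E,C)$ is normalized.** Then every $G_X$ is nontrivial, and $|X_e|\ge2$ for every proper edge $e$.

**Lemma 3.3.**

1. *A reduced word with both ends in $K$ stays in one component, and so uses only core edges.*
2. *A reduced word from $z\notin K$ to $K$ begins with a path from $z$ to $K$.*
3. *Let $\gamma$ be a maximal path avoiding $K$, and let $\gamma_n$ be its initial segment of length $\min(n,|\gamma|)$. Then $\|\gamma_n^*y\|\to0$ for all $y\in I$.*

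*Proof.* Suppose a letter $e^*$ or $u_X^k$ of a reduced word ends at $z\notin K$. Its right port is the only member of $C_z$. The next letter, if there is one, is therefore some $f^*$ with $r(f)=z$, and then $s(f)\notin K$. By induction, the word never enters $K$ afterwards. A word can leave $K$ only by a starred edge and enter it only by an unstarred one. This proves (1) and (2).

The ideal $I$ is the closed span of the products $xy$, with $x$ a reduced word ending in $K$ and $y\in A$. For (3), it suffices to show that $\gamma_n^*x=0$ for large $n$. We may assume $s(x)=s(\gamma)$, so $x$ begins with a path $\alpha$ ending in $K$. Neither of $\alpha,\gamma$ is an initial segment of the other. They therefore part at a vertex outside $K$, along distinct edges in the same member of $C$. Hence $\gamma_n^*\alpha=0$ for large $n$. ∎

**Lemma 3.4.** *For a vertex $w$ in a component $L$, the state $\varphi_w$ is tracial if and only if $L$ is balanced.*

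*Proof.* If $\mu$ balances $L$, then $\Delta(x)=\mu(s(x))/\mu(r(x))$ for words in $L$. Lemma 3.3(1) and (3.3) show that $\varphi_w$ is tracial.

Suppose $L$ is not balanced. Then there is a word $x$ of edge letters in $L$, from $w$ to $w$, with $\Delta(x)\ne1$. Otherwise $\mu(s(y))=\Delta(y)$, for such words $y$ ending at $w$, would be well defined and would balance $L$.

Delete subwords $ee^*$ and $e^*e$ from $x$ until none remain. The word can now fail to be reduced only at subwords $e^*f$ with $e\ne f$ in the same $X\in C_z$. At each such place we insert a word between $e^*$ and $f$.

- If $z$ is split, insert $u_Y$ with $Y\in C_z\setminus\{X\}$.
- Otherwise choose a path $\gamma$ of proper edges from a split vertex to $z$. Insert $\gamma^*u_Y\gamma$, where $Y\in C_{s(\gamma)}$ does not contain the first edge of $\gamma$.

The resulting word is reduced and has the same value of $\Delta$. By (3.3), $\varphi_w$ is not tracial. ∎

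## 4. Selfless corners

The next lemma adapts Ozawa's ping-pong construction [Oz]. Its last hypothesis is similar to one in [KP, Theorem D].

**Lemma 4.1.** *Let $\varphi$ be a faithful state on a separable unital C\*-algebra $B\ne\mathbb C$. Suppose there are unitaries $a,b\in B$ and a projection $P$ on $L^2(B,\varphi)$ such that*

1. $(1-P)a(1-P)=0$;
2. $Pb^kP=0$ *for all* $k\ne0$;
3. $\|Pb^{-k}xb^kP-\varphi(x)P\|\to0$ *as* $k\to\infty$, *for all* $x\in B$.

*Then $(B,\varphi)$ is selfless.*

*Proof.* By (2), the projections $b^jPb^{-j}$, $j\geq 0$, are mutually orthogonal. By (1), $a(1-P)a^*\le P$. Put $z_j=ab^j$ and $P_j=z_jPz_j^*$ for $j\ge1$. The $P_j$ are mutually orthogonal subprojections of $P$. Define
$$S_i=z_{2i-1}\,a(1-P)\,z_{2i}^*+z_{2i}\,Pa^*\,z_{2i-1}^*.$$
Then
$$S_i+S_i^*=z_{2i-1}az_{2i}^*+z_{2i}a^*z_{2i-1}^*\in B.$$
The two summands of $S_i$ have ranges under $P_{2i-1}$ and $P_{2i}$ respectively. Hence $S_i^*S_j=0$ for $i\ne j$. Since $aPa^*\ge1-P$, we also have
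$$2-P_{2i-1}-P_{2i}\le S_i^*S_i\le2.$$
So $R_n=(2n)^{-1/2}\sum_{i=1}^nS_i$ satisfies
$$R_n=PR_n,\qquad R_n+R_n^*\in B,\qquad 1-\tfrac1{2n}\le R_n^*R_n\le1.$$

Put $T_n=b^nR_nb^{-n}$. Then $T_n+T_n^*\in B$, and (3) gives
$$T_n^*xT_n=b^nR_n^*(Pb^{-n}xb^nP)R_nb^{-n}\longrightarrow\varphi(x)1$$
in norm. Finally, $T_n^*=T_n^*b^nPb^{-n}\to0$ strongly, because the projections $b^nPb^{-n}$ are mutually orthogonal. Apply (Q2). ∎

For a port $\pi$ at $w$, let $V_\pi\subset wAw$ be the closed span of the reduced words of positive length whose first left port and last right port both equal $\pi$. This is a self-adjoint subspace of $\ker\varphi_w$. If $\pi=X\in C_w$, it contains the unitary $u_X$.

**Lemma 4.2.** *Let $e$ be a proper core edge with range $w$. There is a unitary $b\in wAw$ with $b^k\in V_e$ for all $k\ne0$.*

*Proof.* Choose a path $\gamma=e_1\cdots e_n$ of proper edges, with $e_n=e$, starting at a split vertex $v$. If $s(e)$ is split, take $\gamma=e$. Let $X=X_{e_1}$, and choose $Y\in C_v\setminus\{X\}$. Put
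$$p=\gamma\gamma^*,\qquad q=u_Ypu_Y^*,\qquad t=\prod_j|X_{e_j}|^{-1}\le\tfrac12,$$
and write $p^\circ=p-tv$ and $q^\circ=q-tv$.

Expanding $p$ from the middle by (3.1) shows that $p^\circ$ is a linear combination of the reduced words
$$e_1\cdots e_{j-1}\,u_{X_{e_j}}^k\,e_{j-1}^*\cdots e_1^*.$$
Thus $p^\circ\in V_X$ and $q^\circ\in V_Y$. Alternating products of $p^\circ$ and $q^\circ$ are combinations of reduced words of positive length. So $p$ and $q$ are free, and $\varphi_v(p)=\varphi_v(q)=t$.

By (Q4), the distribution function $\chi$ of $pqp$ in $(pAp,t^{-1}\varphi_v)$ is continuous. Let $b_0=\exp(2\pi i\chi(pqp))$, computed in $pAp$. Then $\varphi_v(b_0^k)=0$ for $k\ne0$. Put $b=\gamma^*b_0\gamma$, a unitary of $wAw$.

Since $p^\circ\gamma=(1-t)\gamma$, the space $\gamma^*C^*(v,p,q)\gamma$ lies in the closed span of $w$ and the elements
$$y_j=\gamma^*q^\circ(p^\circ q^\circ)^j\gamma\in V_e\qquad(j\ge0).\tag{4.1}$$
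Moreover,
$$t\,\varphi_w(\gamma^*x\gamma)=\varphi_v(pxp)\qquad(x\in C^*(v,p,q)).$$
Indeed, this holds for $x=v$, and both sides vanish for $x=q^\circ(p^\circ q^\circ)^j$. Multiplying $x$ on either side by $p^\circ$ multiplies both sides by $1-t$.

Hence $\varphi_w(b^k)=0$ for $k\ne0$. So $b^k$ lies in the closed span of the $y_j$, which is contained in $V_e$. ∎

**Proposition 4.3.** *Let $e$ be a proper, nonpendant edge from a split vertex $v$ to a vertex $w$. Then $(wAw,\varphi_w)$ is selfless.*

*Proof.* Since $e$ is not pendant, either $C_w\neq\emptyset$ or $w$ receives another proper core edge. By Lemma 4.2 and the remark preceding it, there are a port $\pi\ne e$ at $w$ and a unitary $a\in V_\pi$. Let $b$ and $y_j$ be as in Lemma 4.2, with $\gamma=e$.

The reduced words from $w$ to $w$ form an orthogonal basis of $L^2(wAw,\varphi_w)$. Let $P$ be the projection onto the closed span of those that do not begin with $e^*$, including $w$ itself. The only letter with left port $e$ is $e^*$. Concatenation of words therefore gives
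$$(1-P)V_\pi(1-P)=0,\qquad PV_eP=0.\tag{4.2}$$
This proves conditions (1) and (2) of Lemma 4.1. By linearity and density, it remains to show that
$$\|Pb^{-k}xb^kP\|\to0\tag{4.3}$$
for each reduced word $x$ of positive length from $w$ to $w$.

Let $\Gamma$ be the set of nontrivial $g\in G_v$ that neither begin nor end with a power of $u_{X_e}$. These are exactly the $g\in G_v$ for which $e^*ge$ is reduced.

*Case 1: $x=e^*ge$ with $g\in\Gamma$.* Since $ee^*\in B_v$, the space $e^*B_ve$ is a C\*-algebra. It contains $b$ and $x$. By (3.1), it is the closed span of $w$ and the words $e^*g'e$, $g'\in\Gamma$. These words have $\Delta=1$, so $\varphi_w$ is tracial on $e^*B_ve$. Also, the kernel of $\varphi_w$ on this algebra lies in $V_e$. Thus $b^{-k}xb^k\in V_e$, and $Pb^{-k}xb^kP=0$ for all $k$.

*Case 2: $x$ is not of this form.* Form a word $\tilde x$ from $x$ as follows. On the left, delete the first letter if it is $e^*$, and otherwise prefix $e$. On the right, delete the last letter if it is $e$, and otherwise append $e^*$. Then $\tilde x$ is a reduced word from $v$ to $v$, and
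$$exe^*=d\,\tilde x\,d',\qquad d,d'\in\{v,ee^*\}\subset\operatorname{span}G_v.$$
By the assumption on $x$, the word $\tilde x$ contains an edge letter. Hence $exe^*$ is a finite linear combination of products $h\eta h'$. Here $h,h'\in G_v$, and $\eta$ is a reduced word that begins and ends with an edge letter. Choose $m$ with $m\ge|h|+2$ and $m\ge|h'|+2$ for all the $h,h'$ that occur.

We claim that
$$(e^*ge)^*\,x\,(e^*g'e)\in V_e\qquad\text{for }g,g'\in\Gamma\text{ with }|g|,|g'|\ge m.\tag{4.4}$$
The left side is a combination of terms $e^*(g^{-1}h)\,\eta\,(h'g')e$. The reduced form of $g^{-1}h$ retains the first two letters of $g^{-1}$. Its junction with $\eta$ is reduced unless it ends in some $u_Z^l$ and $\eta$ begins with some $f\in Z$. In that event $u_Z^lf=\zeta_f^lf$ absorbs that one letter, and the new junction is reduced. In either case the first letter of $g^{-1}$ survives. The same argument applies on the right. So each term is a scalar multiple of a reduced word beginning with $e^*$ and ending with $e$. This proves (4.4).

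Let $W_m$ be the closed span of $\{y_j:j\ge m\}$. By (4.1), $y_j$ is a nonzero combination of words $e^*ge$ with $g\in\Gamma$ and $|g|=4j+3$. So the $y_j$ are mutually orthogonal in $L^2$. By (4.2) and (4.4),
$$Py^*xyP=0\qquad(y\in W_m).\tag{4.5}$$
Define a bounded finite-rank map on $wAw$ by
$$\Pi(y)=\sum_{j<m}\frac{\varphi_w(y_j^*y)}{\varphi_w(y_j^*y_j)}\,y_j.$$
Then $\mathrm{id}-\Pi$ maps $W_0$ into $W_m$. In particular, $b^k-\Pi(b^k)\in W_m$ for $k\ne0$. The $b^k$ are orthonormal in $L^2$, so each of the finitely many coefficients of $\Pi(b^k)$ tends to zero. Hence $\Pi(b^k)\to0$ in operator norm. Now (4.5) gives (4.3). ∎

## 5. Proof of Theorem C

We use the following observation twice.

$(\dagger)$ *If a vertex $z$ is not in an ideal $\mathcal M$, then some maximal path starting at $z$ has no vertex in $\mathcal M$.*

Indeed, if $z$ is not a sink, then $z=\sum_{e\in X}e\,r(e)e^*$ for $X\in C_z$. Some $r(e)$ is therefore outside $\mathcal M$, and we repeat the argument there.

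### Part (1)

By Lemma 3.3(1), $vAv'=0$ for $v,v'$ in different components. Thus $I=\bigoplus_LI_L$.

By $(\dagger)$, every vertex outside $F^0$ lies in $I$. If $z\in F^0$, take a maximal path $\gamma$ from $z$ avoiding $K$. Then $\|\gamma_n^*z\|=1$ for all $n$, so $z\notin I$ by Lemma 3.3(3).

The vertices and edges of $F$ therefore give a Cuntz–Krieger $F$-family generating $A/I$, with nonzero vertex projections. The gauge action descends to $A/I$. By (Q5), $A/I\cong C^*(F)$.

### Part (2), except essentiality

A split vertex lies in $H$ unless it is critical. The range of a nonpendant core edge lies in $H$. It follows that $H\cap L=\emptyset$ exactly when $L$ is dihedral. Assume now that $L$ is not dihedral.

Call $z\in L$ *good* if $z\in\langle w\rangle$ for some $w\in H\cap L$ with $(wAw,\varphi_w)$ selfless. In that case $\langle z\rangle=\langle w\rangle$ is simple, by (Q1). Descendants of good vertices are good. By Proposition 4.3, so is the range of any proper nonpendant edge leaving a split vertex.

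We show that every noncritical split vertex $v\in L$ is good. There are three cases.

*(i) $v$ receives a proper core edge.* Then some path $e_1\cdots e_n$ of proper edges, with $n\ge1$, leads from a split vertex to $v$. The vertex $r(e_1)$ is not a sink, so $e_1$ is not pendant. Hence $r(e_1)$ and its descendant $v$ are good.

*(ii) $v$ receives no proper core edge, and $G_v\not\cong\mathbb Z_2*\mathbb Z_2$.* By (Q3), $B_v$ is selfless, hence simple. If $v$ emits a proper nonpendant edge $e$, then $0\ne ee^*\in B_v\cap\langle r(e)\rangle$. So $v\in\langle r(e)\rangle$, and $v$ is good.

Otherwise, by Lemma 3.3(1), the first edge letter of a reduced word from $v$ to $v$ would be a pendant edge, after which the word could not continue. So such words have no edge letters. Then $vAv=B_v$ is selfless, and again $v$ is good.

*(iii) $v$ receives no proper core edge, and $C_v=\{X,Y\}$ with $|X|=|Y|=2$.* There is no unitary loop at $v$, so $v$ receives no core edge at all. Since $v$ is not critical, one of the two sets, say $X=\{e,e'\}$, contains no pendant edge. Thus $r(e)$ and $r(e')$ are good. The reduced word $e^*u_Ye'$ is a nonzero element of both simple ideals $\langle r(e)\rangle$ and $\langle r(e')\rangle$. These ideals therefore coincide, and they contain $v=ee^*+e'e'^*$.

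Every vertex of $H\cap L$ descends from a noncritical split vertex, or from the range of a nonpendant edge leaving a critical vertex. So all vertices of $H\cap L$ are good.

We next show that they all generate the same ideal. Join two of them by a shortest undirected walk in $L$. Adjacent vertices of $H$ generate the same simple ideal. The walk can leave $H$ only by passing through a critical vertex $v$ along two distinct nonpendant edges $e,f$. These lie in different members of $C_v$, because each member contains a pendant edge. Hence $e^*f\ne0$, and $\langle r(e)\rangle=\langle r(f)\rangle$.

Thus $J_L=\langle w\rangle$ for some $w\in L$ with $(wAw,\varphi_w)$ selfless. The stated properties, other than essentiality, follow from (Q1) and Lemma 3.4.

### Part (3)

Let $v\in L$ be critical. By Lemma 3.3(1), every reduced word from $v$ to $K$ has one of the following forms, with $g\in G_v$:
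$$g;\qquad ge\ \text{ with $e$ pendant};\qquad ge\,x'\ \text{ with $e$ not pendant}.\tag{5.1}$$
Words of the third kind lie in $J_L$. Hence $vAv'\subset J_L$ for any other critical vertex $v'\in L$. As $I_L$ is generated by $J_L$ and the critical vertices of $L$, this gives the direct sum decomposition. It also gives
$$vAv=B_v+vJ_Lv.\tag{5.2}$$

Let $D_v\subset B_v\cap J_L$ be the ideal of $B_v$ generated by the projections $ee^*$, for the nonpendant edges $e$ leaving $v$. Let $(d_n)$ be an increasing approximate unit of $D_v$.

A reduced word $x$ from $v$ to $H$ is of the third kind in (5.1). So $x=(gee^*g^{-1})x$, and $d_nx\to x$. The products $xy$, with $x$ such a word and $y\in A$, span a dense subspace of $vJ_L$. Therefore $d_ny\to y$ for all $y\in vJ_L$, which shows that $B_v\cap J_L=D_v$. By (5.2),
$$v(I_L/J_L)v\cong B_v/D_v.$$

The group $G_v=\mathbb Z_2*\mathbb Z_2$ is amenable, so $B_v$ is the full unital free product $\mathbb C^2*\mathbb C^2$. Each nonpendant edge kills a minimal projection in one factor, and there is at most one such edge for each factor. This gives the three listed quotients.

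### Essentiality

Let $L$ be nondihedral, and let $\mathcal N$ be an ideal of $I_L$ with $\mathcal NJ_L=0$. It suffices to show that $v\mathcal Nv=0$ for every critical $v\in L$. For such a vertex, $B_v/D_v$ is $\mathbb C$ or $\mathbb C^2$.

The positive functional $x\mapsto\lim_n\varphi_v((v-d_n)x)$ on $B_v$ is dominated by $\varphi_v$ and factors through $B_v/D_v$. If it were nonzero, the distribution of $u_Xu_Y$ would have an atom, where $C_v=\{X,Y\}$. But that distribution is Haar measure. So $\varphi_v(v-d_n)\to0$.

For positive $x\in v\mathcal Nv$ we have $xd_n=0$. By Cauchy–Schwarz,
$$\varphi_v(x)=\varphi_v(x(v-d_n))\le\|x\|\,\varphi_v(v-d_n)^{1/2}\to0.$$
Faithfulness gives $x=0$.

### Part (4)

Let $\kappa:A\to C^*(F)$ be the quotient map, and fix an ideal $\mathcal N_1$ of $I$.

By parts (2) and (3) and by (5.2), a nonzero ideal of $I_L$ is generated by $J_L$ and by elements of the algebras $B_v$ with $v$ critical. The gauge action fixes these algebras $B_v$ pointwise. Hence $\mathcal N_1$ is gauge-invariant. So is
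$$\widehat{\mathcal N}=\{x\in A:xI\subset\mathcal N_1\},$$
the largest ideal of $A$ whose intersection with $I$ is $\mathcal N_1$.

The ideals $\mathcal N$ with $\mathcal N\cap I=\mathcal N_1$ are those between $\mathcal N_1$ and $\widehat{\mathcal N}$. Under $\kappa$ they correspond bijectively to the ideals contained in $\kappa(\widehat{\mathcal N})\cong\widehat{\mathcal N}/\mathcal N_1$. We now compute this ideal.

Let $Z$ be the set of vertices $z\notin K$ all of whose descendants in $K$ belong to $\mathcal N_1$. If $z\in Z$, then $zI\subset\mathcal N_1$ by Lemma 3.3(2). Conversely, if a vertex $z\notin K$ lies in $\widehat{\mathcal N}$, then its descendants in $K$ lie in $\widehat{\mathcal N}\cap I=\mathcal N_1$. Thus
$$Z=(E^0\setminus K)\cap\widehat{\mathcal N}.$$

We claim that $\kappa(\widehat{\mathcal N})=\kappa(\langle Z\rangle)$. By (Q5), the left side is generated by vertices. So it suffices to show that any $z\in F^0$ of the form $z=x+y$, with $x\in\widehat{\mathcal N}$ and $y\in I$, lies in $\langle Z\rangle+I$.

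Suppose it does not. By $(\dagger)$, there is a maximal path $\gamma$ from $z$ avoiding $Z\cup K$. By Lemma 3.3(3),
$$\|r(\gamma_n)-\gamma_n^*x\gamma_n\|=\|\gamma_n^*y\gamma_n\|\to0.$$
A projection at distance less than $1$ from an ideal belongs to it. So $r(\gamma_n)\in\widehat{\mathcal N}$, and hence $r(\gamma_n)\in Z$, for large $n$. This contradiction proves the claim. The map in (4) is therefore a bijection onto the stated set.

The map clearly preserves order. Conversely, suppose $\mathcal N\cap I\subset\mathcal N'$ and $\mathcal N\subset\mathcal N'+I$. Distributivity of the ideal lattice gives
$$\mathcal N=(\mathcal N\cap\mathcal N')+(\mathcal N\cap I)\subset\mathcal N'.$$
This completes the proof of Theorem C. ∎

## 6. Proofs of Theorems A, B and D

**Proof of Theorem B.** Suppose $A$ is simple. Since $I\ne0$, Theorem C(1) shows that there is just one component and that $F^0=\emptyset$. If $v$ were critical, then $vAv$ would have a character, by Theorem C(3). This is impossible, because $vAv$ is simple and contains $B_v\ne\mathbb C$.

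Conversely, the three conditions give $A=I=J_L$, where $L$ is the only component and is not dihedral. All the assertions now follow from Theorem C(2). ∎

**Proof of Theorem A.** By Lemma 3.2, we may assume that the graph is normalized. If it has a split vertex, apply Theorem B. Otherwise $A=C^*(E)$ is AF or purely infinite, by (Q5). Simple AF algebras have stable rank one and strict comparison. ∎

**Proof of Theorem D.** Suppose every component is dihedral. By Theorem C, $A$ is an extension of $C^*(F)$ by a direct sum of algebras Morita equivalent to $C^*(\mathbb Z_2*\mathbb Z_2)$. So $A$ is nuclear.

Let $\tilde I$ be the ideal of $C^*(E,C)$ generated by $K$, or equivalently by the critical vertices. Observation $(\dagger)$ holds in the full algebra too, so $C^*(E,C)/\tilde I$ is generated by a Cuntz–Krieger $F$-family. The composite of the surjections
$$C^*(F)\to C^*(E,C)/\tilde I\to A/I$$
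is an isomorphism. Hence $\ker\lambda\subset\tilde I$.

For critical $v$, (5.1) shows that $vC^*(E,C)v$ is generated by two self-adjoint unitaries $u_X,u_Y$. By amenability of $G_v$, the map $\lambda$ is injective on this corner. So $\ker\lambda$ annihilates every critical vertex, and hence annihilates $\tilde I$. Therefore $\ker\lambda=0$.

Now suppose some component $L$ is not dihedral.

*The map $\lambda$ is not injective.* Choose a split vertex $v\in L$ and distinct $X,Y\in C_v$. The commutator $[u_X,u_Y]$ is nonzero in $A$. It lies in $J_L$, because either $v\in H$ or $v(I_L/J_L)v$ is commutative.

Represent $C^*(E,C)$ on $\ell^2(E^0\times\{0,1,2,\dots\})$ as follows. For each member $\{e_0,\dots,e_{n-1}\}$ of $C$, let
$$e_j\,\delta_{(r(e_j),k)}=\delta_{(s(e_j),\,nk+j)}.$$
Every vertex acts nontrivially, and $u_X,u_Y$ act diagonally. If this representation factored through $A$, it would kill $[u_X,u_Y]$, and hence the whole simple ideal $J_L$. But $J_L$ contains a vertex, a contradiction.

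*The algebra $A$ is not nuclear.* The proof of Theorem C(2) gives a vertex $w$ of one of two kinds. Either $wAw=C^*_r(G_w)$ with $G_w$ nonamenable, and we are done, or $w$ is as in Proposition 4.3.

In the second case, $b^k\in V_e$ and $ab^ka^*\in V_\pi$ for $k\ne0$. So $b$ and $aba^*$ are free Haar unitaries. By construction they are fixed by the compact group that multiplies each proper edge by an independent scalar of modulus one.

Let $B$ be the fixed-point algebra of this action on $wAw$. It is the closed span of reduced words in which each proper edge occurs as often as its adjoint. By (3.3), $\varphi_w$ is a trace on $B$. The associated finite von Neumann algebra contains $L(\mathbb F_2)$, so it is not injective, and $B$ is not nuclear. Since $B$ is the range of a conditional expectation on $wAw$, neither $wAw$ nor $A$ is nuclear. ∎

## 7. The one-relator case

The graph of $\sum r_ia_i=\sum s_ia_i$, where $r_i+s_i>0$ for all $i$, has a vertex $v$ and sinks $w_i$, with $C_v=\{X,Y\}$. The set $X$ has $s_i$ edges to $w_i$, and $Y$ has $r_i$ edges to $w_i$.

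**Corollary 7.1.** *Suppose $2\le M=\sum r_i\le N=\sum s_i$.*

1. *The algebra $A$ is simple except for the relations $a+b=c+d$ and $a+b=a+c$, where different letters denote different generators.*
2. *It is purely infinite simple exactly when $M<N$ and some $r_is_i>0$. In every other simple case it has stable rank one, strict comparison and a unique tracial state.*
3. *For $a+b=a+c$, it has exactly one nonzero proper ideal $J$. This ideal is simple, with stable rank one and strict comparison, and $A/J\cong M_3(\mathbb C)$.*

*Proof.* The graph is normalized and connected, and it equals its core. The vertex $v$ is critical exactly for the two relations in (1). A balancing function must satisfy $\mu(w_i)=\mu(v)/N$ when $s_i>0$, and $\mu(w_i)=\mu(v)/M$ when $r_i>0$. It exists exactly when $M=N$ or all $r_is_i=0$. So (1) and (2) follow from Theorem B.

For $a+b=a+c$, the graph is balanced and has two pendant edges. Theorem C gives the ideal $J$ and shows that $v(A/J)v=\mathbb C$. The unit of $A/J$ is the sum of $v$ and the ranges of the two pendant edges, and these three projections are equivalent. Hence $A/J\cong M_3(\mathbb C)$. ∎

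The criterion for pure infiniteness in (2) is Ara's. Part (3) answers, in the negative, the question at the end of [A, Section 5].

With several relations, pure infiniteness can arise from their interaction. Consider the graph with one sink for each generator and one split vertex for each relation. The relation $2a=3b$ gives a simple algebra of stable rank one, and so does $3a=2b$. The graph of the two relations together is not balanced, so by Theorem B its algebra is purely infinite simple.
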